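\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand\Heading[1]{\smallskip\noindent\textbf{#1.}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\St{\operatorname{St}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Curves{\mathcal{C}}
\newcommand\Bodies{\mathcal{B}}
\newcommand\Discs{\mathcal{D}}
\newcommand\NonFill{\mathcal{N}}
\newcommand\Fill{\mathcal{F}}
\newcommand\Fam{\mathcal{Z}}
\newcommand\RH{\widetilde{H}}

\title{A Solomon--Tits theorem for compression bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curve complex of a closed surface of genus $g$ has dimension $3g-4$, although its reduced homology lies in degree $2g-2$. We show that it can be replaced equivariantly by the poset of compression bodies, which has dimension $2g-2$, and that this poset, like a spherical building, is homotopy Cohen--Macaulay. Consequently each nonempty subset of $\{1,\ldots,2g-1\}$ gives a cocompact complex for the mapping class group whose connectivity we determine exactly. We also obtain an invariant filtration of the curve complex by wedges of spheres of dimensions $0,1,\ldots,2g-2$, a decomposition of the mapping class group as a single triangle of groups, and an exact sequence which exhibits its Steinberg module as a subdirect sum of dualizing modules of handlebody groups.
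\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma_g$ of genus $g\geq 2$, and write $\Mod(\Sigma_g)$ for its mapping class group. Much of what is known about this group comes from its actions on highly connected complexes. Putman \cite{Putman} showed how generators and relations for $\Mod(\Sigma_g)$ give uniform proofs that such complexes are connected or simply connected. Higher connectivity has mostly been established one complex at a time, as in the work of Harer \cite{Harer}, Looijenga \cite{Looijenga}, and Hatcher--Vogtmann \cite{HatcherVogtmann}.

For an arithmetic group, a whole family of such statements comes from one object, the Tits building. Its reduced homology lies in its top dimension, and the same is true of all its links. In this paper we produce an object with these two properties for $\Mod(\Sigma_g)$. The starting point is Harvey's complex \cite{Harvey}.

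\begin{definition}
A \emph{system} on $\Sigma_g$ is a set of distinct isotopy classes of essential simple closed curves having disjoint representatives. The nonempty systems are the simplices of the \emph{curve complex} $\Curves(\Sigma_g)$.
\end{definition}

Harer \cite{Harer} proved that $\Curves(\Sigma_g)$ is homotopy equivalent to a wedge of $(2g-2)$-spheres, and that $\Mod(\Sigma_g)$ has virtual cohomological dimension $4g-5$. The \emph{Steinberg module} $\St(\Sigma_g)=\RH_{2g-2}(\Curves(\Sigma_g))$ is nonzero; see also \cite{Broaddus, IvanovJi}. The curve complex is therefore the usual substitute for a building. However, it has dimension $3g-4$, so it is not Cohen--Macaulay once $g\geq 3$. The extra dimensions disappear if we remember only the normal subgroup of $\pi_1(\Sigma_g)$ which a system generates.

\begin{definition}
Given a system $\sigma$, attach $2$-handles to $\Sigma_g\times[0,1]$ along $\sigma\times\{0\}$ and fill the resulting boundary spheres with balls. The result $C=\Sigma_g[\sigma]$ is a \emph{compression body}. Its boundary consists of $\Sigma_g=\Sigma_g\times\{1\}$ and a possibly empty \emph{inner boundary} $\partial_-C$. A \emph{meridian} of $C$ is an essential simple closed curve on $\Sigma_g$ bounding a disc in $C$. We identify compression bodies having the same meridians, and write $C\leq D$ if every meridian of $C$ is a meridian of $D$. Let $\Bodies(\Sigma_g)$ be the poset of compression bodies $\Sigma_g[\sigma]$ with $\sigma\neq\emptyset$. If the components of $\partial_-C$ have genera $g_1,\ldots,g_j$, the \emph{height} of $C$ is
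$$\hgt(C)=(2g-1)-\sum_{i=1}^j(2g_i-1).$$
\end{definition}

This poset and its height function were studied by Biringer and Vlamis \cite{BiringerVlamis}, who found the automorphisms of the associated graph. Maher and Schleimer \cite{MaherSchleimer} proved that the graph has infinite diameter. The elements of height $1$ correspond to separating curves, and those of height $2g-1$ are the handlebodies.

Call a $d$-dimensional complex \emph{spherical} if it is $(d-1)$-connected; the empty complex is spherical of dimension $-1$. Following Quillen \cite{Quillen}, a graded poset is \emph{homotopy Cohen--Macaulay} if it is spherical and so are all of its subposets $\{x: x<p\}$, $\{x:x>p\}$ and $\{x:p<x<q\}$. Our main result is the following.

\begin{theorem}
\label{theorem:main}
Let $g\geq 2$. The $\Mod(\Sigma_g)$-equivariant map $\sigma\mapsto\Sigma_g[\sigma]$ is a homotopy equivalence from $\Curves(\Sigma_g)$ to $\Bodies(\Sigma_g)$. The poset $\Bodies(\Sigma_g)$ has finitely many orbits of simplices and is homotopy Cohen--Macaulay of dimension $2g-2$. None of its simplices has a contractible link.
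\end{theorem}

\begin{remark}
Since $\St(\Sigma_g)\neq 0$, no complex of smaller dimension is homotopy equivalent to $\Curves(\Sigma_g)$.
\end{remark}

The closest earlier result is due to Petersen and Wade \cite{PetersenWade}. They proved that the complex of non-simple disc systems in a genus $g$ handlebody $V$ is homotopy equivalent to a wedge of $(2g-3)$-spheres, and that its homology is the dualizing module of the handlebody group. In our language this computes the link of a maximal element of $\Bodies(\Sigma_g)$. We owe to their paper the idea of deducing connectivity from Poincar\'e duality and the bound $4g-5$ on the cohomological dimension of a subgroup. Lemma \ref{lemma:main} below puts that idea in a form which reaches every link. The map in Theorem \ref{theorem:main} is modeled on the comparison of sphere systems with free factor systems by Br\"uck and Gupta \cite{BruckGupta}.

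The Cohen--Macaulay property lets us keep whichever heights we please.

\begin{definition}
For a nonempty set $R\subset\{1,\ldots,2g-1\}$, let $\Bodies_R(\Sigma_g)$ be the poset of compression bodies whose heights lie in $R$.
\end{definition}

\begin{theorem}
\label{theorem:selection}
The complex $\Bodies_R(\Sigma_g)$ is $(|R|-2)$-connected and is not $(|R|-1)$-connected.
\end{theorem}

The lowest heights give subcomplexes of the curve complex. If the curves of $\sigma$ span a subgroup of rank $r$ in $H_1(\Sigma_g)$ and exactly $j$ components of $\Sigma_g\setminus\sigma$ have positive genus, then $\hgt(\Sigma_g[\sigma])=2r+j-1$.

\begin{definition}
Let $\Curves^{\leq k}(\Sigma_g)$ be the subcomplex of $\Curves(\Sigma_g)$ formed by the systems with $2r+j-1\leq k$.
\end{definition}

\begin{theorem}
\label{theorem:filtration}
For $1\leq k\leq 2g-1$, the complex $\Curves^{\leq k}(\Sigma_g)$ is homotopy equivalent to a nontrivial wedge of $(k-1)$-spheres.
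\end{theorem}

\noindent
For instance, the systems which do not cut $\Sigma_g$ into planar pieces form a wedge of $(2g-3)$-spheres, up to homotopy.

The highest heights give relatives of the cut system complex of Hatcher and Thurston \cite{HatcherThurston}, in every dimension up to $2g-2$. The two-dimensional one has a single triangle as its quotient.

\begin{theorem}
\label{theorem:triangle}
Choose compression bodies $C_2<C_1<C_0$ such that $\partial_-C_i$ consists of $i$ tori. Then $\Mod(\Sigma_g)$ is the amalgam of the stabilizers of $C_0$, $C_1$ and $C_2$ along their pairwise intersections.
\end{theorem}

Our last application concerns the Steinberg module. For $C\in\Bodies(\Sigma_g)$, set
$$\St(C)=\RH_{\hgt(C)-2}(\Bodies(\Sigma_g)_{<C}).$$
For a handlebody this is the dualizing module of \cite{PetersenWade}.

\begin{theorem}
\label{theorem:steinberg}
There is an exact sequence of $\Mod(\Sigma_g)$-modules
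$$0\to\St(\Sigma_g)\to\bigoplus_{\hgt(C)=2g-1}\St(C)\to\cdots\to\bigoplus_{\hgt(C)=1}\St(C)\to\Z\to 0.$$
For each handlebody $V$, the component $\St(\Sigma_g)\to\St(V)$ of the first map is surjective.
\end{theorem}

\begin{remark}
Two natural questions lie beyond these results. Filtering $\Curves(\Sigma_g)$ by the rank $r$ alone interpolates between the complex of separating curves, which is $(g-3)$-connected \cite{Looijenga}, and the whole curve complex. One would like to know whether the $r$th term is $(g+r-3)$-connected. Among the intermediate terms, Theorem \ref{theorem:filtration} settles only $r=g-1$. Also, although all of our complexes carry actions of the Torelli group, we do not enlarge the range in which its homology is known to be finitely generated \cite{Gaifullin}.
\end{remark}

\begin{notation}
Homology has integer coefficients. We identify a poset with its order complex, and a simplicial complex with its poset of simplices. On a punctured surface, curves are required to be nonperipheral. Curve complexes are always defined by disjointness, so the curve complex of a torus is an infinite discrete set. The definition of $\Bodies(F)$ makes sense for a torus $F$ as well. We write $\Bodies^+(F)$ for $\Bodies(F)$ together with a least element $F\times[0,1]$, of height $0$.
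\end{notation}

\section{Connectivity}

Throughout this section we write $\Curves=\Curves(\Sigma_g)$. Fix a torsion-free subgroup $\Gamma$ of finite index in $\Mod(\Sigma_g)$. Our homological estimates all come from one lemma.

\begin{lemma}
\label{lemma:main}
Let $\Fam$ be a set of simplices of $\Curves$ which is closed under passing to larger simplices, and let $X\subset\Curves$ be the subcomplex formed by the remaining simplices. Let $G$ be a subgroup of $\Gamma$ preserving $\Fam$. Make two assumptions.
\begin{enumerate}
\item The poset $\Fam$ is contractible.
\item The minimal elements of $\Fam$ lie in finitely many $G$-orbits, and $G$ contains the $\Gamma$-stabilizer of each of them.
\end{enumerate}
Then $H_i(\Curves,X)=0$ for $i<2g-2$, but $H_i(\Curves,X)\neq 0$ for some $i$. Moreover, the map $H_{2g-2}(\Curves)\to H_{2g-2}(\Curves,X)$ is surjective.
\end{lemma}

\begin{proof}
Let $T$ be Harvey's bordification of Teichm\"uller space. We use the following properties; see \cite{Harvey, Harer, IvanovSurvey}. The space $T$ is a contractible manifold with corners of dimension $6g-6$, on which $\Gamma$ acts freely, properly and cocompactly. Its boundary is a locally finite union of walls $T_c$, one for each curve $c$. An intersection $T_\sigma=\bigcap_{c\in\sigma}T_c$ is nonempty exactly when $\sigma$ is a system. In that case $T_\sigma$ is a contractible manifold whose boundary is the union of the $T_\tau$ with $\tau\supsetneq\sigma$, and the stabilizer $\Gamma_\sigma$ acts cocompactly on it.

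Put $Z=\bigcup_{\sigma\in\Fam}T_\sigma$. This is a closed subpolyhedron of the oriented $(6g-7)$-manifold $\partial T$. The sets $T_\sigma$ with $\sigma\in\Fam$ are contractible, and their nonempty intersections are again of this form. The nerve theorem thus gives $Z\simeq\Fam$, so $Z$ is contractible. By the second assumption $G$ acts cocompactly on $Z$. It follows that
$$H^*_c(Z)\cong H^*(G;\Z G).$$
These groups vanish in degrees above $\operatorname{cd}(G)\leq 4g-5$, and do not vanish in degree $\operatorname{cd}(G)$; see \cite[VIII.6.7 and VIII.7.5]{Brown}.

Next, cover $\partial T\setminus Z$ by the sets $T_c\setminus Z$. If $\sigma\in\Fam$, then $T_\sigma\setminus Z$ is empty. If $\sigma$ is a simplex of $X$, then $T_\sigma\setminus Z$ is obtained from $T_\sigma$ by deleting part of its boundary, and so is contractible. The nerve of this cover is therefore $X$, while the nerve of the cover of $\partial T$ by walls is $\Curves$. Together with Poincar\'e--Alexander duality, this gives
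$$H_i(\Curves,X)\cong H_i(\partial T,\partial T\setminus Z)\cong H_c^{6g-7-i}(Z).$$
The first two conclusions follow.

Set $n=4g-5$. Under these isomorphisms the map in the last conclusion becomes the restriction $H^n_c(\partial T)\to H^n_c(Z)$, so it suffices to show that $H^n_c(T)\to H^n_c(Z)$ is onto. Since $n\geq 3$, there is a contractible $n$-dimensional complex $E$ with a free cocompact cellular action of $\Gamma$ \cite[VIII.7.1]{Brown}. Choose a $\Gamma$-map $u\colon T\to E$ and a $G$-cocompact subcomplex $E'\subset E$ containing $u(Z)$. As $Z$ is contractible, there is a $G$-map $v\colon E'\to Z$, and $v\circ u|_Z$ is $G$-homotopic to the identity. All these maps and homotopies are proper. Hence $H^n_c(E')\to H^n_c(Z)$ is onto. The restriction $H^n_c(E)\to H^n_c(E')$ is onto because $\dim E=n$. Their composite factors through $H^n_c(T)$, which finishes the proof.
\end{proof}

To apply the lemma we need some standard facts about a compression body $C$. For the first three, see \cite[Appendix B]{Bonahon} and \cite[\S 2]{BiringerVlamis}. The fourth is a theorem of McCullough \cite[\S 5]{McCullough}.

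\begin{enumerate}
\item[(C1)] We have $\Sigma_g[\sigma]\leq C$ if and only if $\sigma$ consists of meridians of $C$. In that case $\sigma$ bounds disjoint discs which cut $C$ into compression bodies and balls. Equality holds if and only if each piece is a ball or a product $F\times[0,1]$, with $F$ a component of $\partial_-C$. We then say that $\sigma$ \emph{fills} $C$.
\item[(C2)] The group $\pi_1(C)$ is the free product of a free group and the fundamental groups of the components of $\partial_-C$. The genera of these components determine the $\Mod(\Sigma_g)$-orbit of $C$. Every orientation-preserving homeomorphism of $\partial_-C$ extends to a homeomorphism of $C$.
\item[(C3)] If $F_1,\ldots,F_j$ are the components of $\partial_-C$, then gluing compression bodies onto them is an isomorphism of posets
$$\Bodies^+(F_1)\times\cdots\times\Bodies^+(F_j)\cong\{D: D\geq C\}.$$
\item[(C4)] For $C\in\Bodies(\Sigma_g)$, the full subcomplex $\Discs(C)\subset\Curves$ spanned by the meridians of $C$ is contractible.
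\end{enumerate}

\noindent
Let $\Fill(C)$ be the poset of systems which fill $C$, and let $\NonFill(C)\subset\Discs(C)$ be the subcomplex of systems of meridians which do not.

\begin{lemma}
\label{lemma:poset}
The poset $\Bodies(\Sigma_g)$ is graded by height, has dimension $2g-2$, and has finitely many orbits of chains. If $J\subset\Bodies(\Sigma_g)$ is closed under passing to smaller elements, then the subcomplex $\{\sigma:\Sigma_g[\sigma]\in J\}$ of $\Curves$ maps to $J$ by a homotopy equivalence. In particular,
$$\Curves\simeq\Bodies(\Sigma_g)\qquad\text{and}\qquad\NonFill(C)\simeq\Bodies(\Sigma_g)_{<C}.$$
\end{lemma}

\begin{proof}
Height is additive under the gluing in (C3), and it is positive except on products. A solid torus has height $1$. In genus at least $2$, a compression body with a meridian has a separating meridian, since we can band a nonseparating meridian to itself along a dual curve. So every compression body other than a product contains one of height $1$. By (C3), consecutive elements of a maximal chain therefore differ in height by $1$, and such a chain runs from height $1$ to height $2g-1$. The finiteness of the number of orbits follows from (C2) and (C3) by induction on the length of a chain.

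By (C1), the systems $\sigma$ with $\Sigma_g[\sigma]\leq C$ form the complex $\Discs(C)$, which is contractible. The remaining assertions now follow from Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}.
\end{proof}

\begin{proposition}
\label{proposition:acyclic}
Let $C\in\Bodies(\Sigma_g)$ have height $h$. Then $\RH_i(\NonFill(C))$ is nonzero if and only if $i=h-2$.
\end{proposition}

\begin{proof}
Write $\Discs=\Discs(C)$ and $\NonFill=\NonFill(C)$. Let $\Fam$ be the set of systems having a subsystem which fills $C$, let $X$ be the complementary subcomplex of $\Curves$, and let $G$ be the stabilizer of $C$ in $\Gamma$.

\Heading{The hypotheses of Lemma \ref{lemma:main}}
Deleting the curves which are not meridians of $C$ is a deformation retraction of the poset $\Fam$ onto $\Fill(C)$. The latter is contractible by Lemma \ref{lemma:filling} of the appendix. The minimal elements of $\Fam$ fill $C$, and a mapping class taking one filling system of $C$ to another fixes $C$. Since there are only finitely many $\Gamma$-orbits of systems, the second hypothesis holds too.

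\Heading{The homology of $(\Curves,X)$}
Let $F_1,\ldots,F_j$ be the components of $\partial_-C$, of genera $g_1,\ldots,g_j$, and form the join
$$K=\Curves(F_1)*\cdots*\Curves(F_j).$$
By Harer's theorem, $\RH_*(K)$ is free abelian, nonzero, and concentrated in degree
$$d=\sum_{i=1}^j(2g_i-1)-1=2g-2-h.$$
This includes the case of a handlebody, where $K$ is empty and $d=-1$. We claim that
\begin{equation}
\label{equation:product}
H_{m+d+1}(\Curves,X)\cong H_m(\Discs,\NonFill)\otimes\RH_d(K)\qquad\text{for all }m.
\end{equation}

A simplex in $\Fam$ is uniquely a union $\sigma\sqcup\nu$, where $\sigma$ fills $C$ and $\nu$ is a possibly empty system containing no meridian. For a fixed $\sigma$, let $L_\sigma$ be the complex formed by the nonempty $\nu$ which occur. By (C1), the nonplanar components of $\Sigma_g\setminus\sigma$ are punctured copies of $F_1,\ldots,F_j$. By (C2) and Dehn's lemma, a curve in $\Sigma_g\setminus\sigma$ fails to be a meridian exactly when it lies in one of these components and stays essential after the punctures are filled. Filling the punctures thus defines a simplicial map $p\colon L_\sigma\to K$. It is a join of the maps considered in Lemma \ref{lemma:essential} of the appendix, and so is a homotopy equivalence.

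For a vertex $c$ of $L_\sigma$, the curves $c$ and $p(c)$ are freely homotopic in $C$. By (C2), two essential curves on $\partial_-C$ which are freely homotopic in $C$ are homotopic in $\partial_-C$. Hence $p(c)$ does not depend on $\sigma$. It follows that $\sigma\sqcup\nu\mapsto\sigma\otimes p_*(\nu)$ defines a chain map
$$C_*(\Curves,X)\longrightarrow \bigl(C_*(\Discs,\NonFill)\otimes\widetilde{C}_*(K)\bigr)_{*-1}.$$
Here a face of $\sigma$ which does not fill $C$ contributes zero on both sides. Filter both sides by the dimension of $\sigma$. The filtrations are finite, and the associated graded map is the direct sum over $\sigma\in\Fill(C)$ of the quasi-isomorphisms $\widetilde{C}_*(L_\sigma)\to\widetilde{C}_*(K)$. Our chain map is therefore a quasi-isomorphism, and the K\"unneth formula gives \eqref{equation:product}.

\Heading{Conclusion}
By Lemma \ref{lemma:main} and \eqref{equation:product}, the group $H_m(\Discs,\NonFill)$ vanishes when $m+d+1<2g-2$, that is, when $m<h-1$. It is also nonzero for some $m$. As $\Discs$ is contractible, $H_m(\Discs,\NonFill)\cong\RH_{m-1}(\NonFill)$. Finally, Lemma \ref{lemma:poset} shows that $\NonFill$ is homotopy equivalent to a complex of dimension $h-2$, so it has no homology above that degree.
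\end{proof}

This is already enough for the statement about the Steinberg module.

\begin{proof}[Proof of Theorem \ref{theorem:steinberg}]
Let $\Bodies^{\leq k}$ be the poset of elements of $\Bodies(\Sigma_g)$ of height at most $k$. It is obtained from $\Bodies^{\leq k-1}$ by coning off $\Bodies(\Sigma_g)_{<C}$ for each $C$ of height $k$. By Lemma \ref{lemma:poset} and Proposition \ref{proposition:acyclic}, the homology of the pair $(\Bodies^{\leq k},\Bodies^{\leq k-1})$ is concentrated in degree $k-1$, where it equals $\bigoplus_{\hgt(C)=k}\St(C)$. Just as for cellular homology, these groups and the augmentation to $\Z$ form a chain complex computing $\RH_*(\Bodies(\Sigma_g))\cong\RH_*(\Curves)$. Harer's theorem now gives the exact sequence.

If $C=V$ is a handlebody, then the subcomplex $X$ in the proof of Proposition \ref{proposition:acyclic} is the preimage of $\Bodies(\Sigma_g)\setminus\{V\}$. By Lemma \ref{lemma:poset}, the map $\St(\Sigma_g)\to\St(V)$ is thus identified with $H_{2g-2}(\Curves)\to H_{2g-2}(\Curves,X)$. This is onto by Lemma \ref{lemma:main}.
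\end{proof}

\section{Simple connectivity}

Duality says nothing about fundamental groups, so these need a separate argument. For handlebodies the next proposition is proved in \cite{PetersenWade}.

\begin{proposition}
\label{proposition:simplyconnected}
If $\hgt(C)\geq 4$, then $\NonFill(C)$ is simply connected.
\end{proposition}

\begin{proof}
Write $\Discs=\Discs(C)$ and $\NonFill=\NonFill(C)$. The complex $\NonFill$ is connected by Proposition \ref{proposition:acyclic}. Suppose that $\partial_-C$ has $j$ components, of total genus $g-r$, so that $\hgt(C)=2r+j-1$.

The dual graph of a system filling $C$ is connected and has first Betti number $r$. It has $j$ vertices coming from products, which we call \emph{special}, and its other vertices come from balls. By (C1), the system still fills after a curve is deleted if and only if the corresponding edge is not a loop and does not join two special vertices. Counting vertices shows that a filling system has at least
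$$m=r+\max(j,1)-1$$
curves. If $m\geq 4$, then $\NonFill$ contains the $2$-skeleton of the contractible complex $\Discs$, and we are done. Since $2r+j\geq 5$, two cases remain.

\Heading{Case 1: $m=3$ and $r\geq 1$}
Here $\NonFill$ contains the $1$-skeleton of $\Discs$. It is therefore enough to contract in $\NonFill$ the boundary of each filling triangle $\sigma$. Either all vertices of the dual graph of $\sigma$ are special, or this graph consists of one ball vertex with three loops. We use induction on the length $\ell$ of a shortest cycle in the graph.

Choose a vertex of such a cycle. The cycle enters and leaves the corresponding component of $\Sigma_g\setminus\sigma$ through two boundary circles. Let $c$ be a curve in this component which bounds a pair of pants together with those circles. Then $c$ is a meridian not belonging to $\sigma$, so $\sigma\cup\{c\}$ is a tetrahedron of $\Discs$. Consider its face opposite to a curve $e\in\sigma$.

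If $e$ is not on the chosen cycle, or if $\ell=1$, then in the dual graph of $\sigma\cup\{c\}$ the edge $e$ is a loop or joins two special vertices. The same is true if $e$ is on the cycle but does not meet the chosen vertex. In all these cases the face lies in $\NonFill$. Otherwise $\ell\geq 2$ and $e$ joins the new pair of pants to a special vertex. The face is then a filling triangle whose dual graph has a cycle of length $\ell-1$, and its boundary contracts in $\NonFill$ by induction. Thus three faces of the tetrahedron have boundaries which contract in $\NonFill$, and so does the fourth face $\sigma$.

\Heading{Case 2: $r=2$ and $j=1$}
Now a system of meridians fills $C$ exactly when its span in $H_1(\Sigma_g)$ has rank $2$. In particular, every vertex of $\Discs$ lies in $\NonFill$, and a simplex of $\NonFill$ stays in $\NonFill$ when disjoint separating meridians are added to it. Put $F=\partial_-C$. For any filling system $\sigma$, the nonplanar component of $\Sigma_g\setminus\sigma$ is a punctured copy of $F$. The boundary of a disc in $F$ containing all the punctures is a separating meridian which belongs to $\sigma$ or is disjoint from it.

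Let $\{a,b\}$ be a filling edge, and let $Y$ be the graph of separating meridians disjoint from $a\cup b$, with edges given by disjointness. We claim that $Y$ is connected. The surface $\Sigma_g\setminus(a\cup b)$ is $F$ with four punctures $a^+,a^-,b^+,b^-$. The vertices of $Y$ are the boundaries of the discs in $F$ whose sets of punctures are $\{a^+,a^-\}$, $\{b^+,b^-\}$, or all four. The pure mapping class group $P$ of the punctured surface thus acts on $Y$.

We apply Putman's connectivity criterion \cite[Lemma 2.1]{Putman} to this action. Join the punctures, in the order $a^+,a^-,b^+,b^-$, by an embedded arc. Let $c_a$ and $c_b$ be the boundaries of regular neighborhoods of its first and last segments. They are adjacent in $Y$. The orbit $P\cdot c_a$ consists of all vertices enclosing $\{a^+,a^-\}$, so every vertex of $Y$ lies in this orbit or is adjacent to it. Because $F$ has positive genus, $P$ is generated by Dehn twists about curves which each meet our arc at most once: take the standard generators \cite{Gervais, LabruereParis}, in which consecutive punctures are separated by parallel nonseparating curves. So if $s$ is a generator or the inverse of one, then $s$ fixes $c_a$ or $c_b$. In the second case $c_a$ and $s(c_a)$ are both adjacent to $c_b$. Hence $P$ preserves the component of $Y$ containing $c_a$, and the claim follows.

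If $c$ and $c'$ are adjacent in $Y$, then $\{a,c,c'\}$ and $\{b,c,c'\}$ lie in $\NonFill$. By the claim, the homotopy class in $\NonFill$ of the edge path $(a,c,b)$ is therefore independent of the vertex $c$ of $Y$. Extend the identity of $\NonFill$ over each filling edge $\{a,b\}$ by sending it to one of these paths.

Now let $\sigma$ be a filling triangle, and choose a separating meridian $c$ such that $\sigma\cup\{c\}$ is a system. The image of each edge $\{u,v\}$ of $\sigma$ is homotopic in $\NonFill$, relative to its endpoints, to the possibly degenerate path $(u,c,v)$. For a filling edge we have just proved this, and for any other edge it holds because $\{u,v,c\}$ lies in $\NonFill$. The image of $\partial\sigma$ is therefore null-homotopic. We obtain a retraction of the simply connected complex $\NonFill\cup\Discs^{(2)}$ onto $\NonFill$, so $\NonFill$ is simply connected.
\end{proof}

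We can now prove the remaining theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Lemma \ref{lemma:poset} gives the homotopy equivalence, the dimension, and the finiteness of the number of orbits. With Harer's theorem it also shows that $\Bodies(\Sigma_g)$ is spherical and not contractible. The same is clear for a torus.

By Lemma \ref{lemma:poset}, Propositions \ref{proposition:acyclic} and \ref{proposition:simplyconnected}, and the Hurewicz theorem, the poset $\Bodies(\Sigma_g)_{<C}$ is spherical of dimension $\hgt(C)-2$ and is not contractible. This too holds for a torus, where the poset in question is empty.

By (C3) and \cite[Proposition 1.9]{Quillen}, the poset $\Bodies(\Sigma_g)_{>C}$ is homeomorphic to the join of the posets $\Bodies(F_i)$, where $F_i$ runs over the components of $\partial_-C$. Next, suppose that $D>C$ is obtained by gluing compression bodies $D_i\in\Bodies(F_i)$ onto exactly $k$ of these components. By (C3), the closed interval $[C,D]$ is a product of $k$ closed intervals. By \cite{Walker}, the open interval $(C,D)$ is then homeomorphic to the $(k-1)$-fold suspension of the join of the posets $\Bodies(F_i)_{<D_i}$.

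Joins and suspensions of noncontractible spherical complexes are noncontractible and spherical. So all of these posets have both properties. The link of a chain is a join of such posets, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:selection} and \ref{theorem:filtration}]
We recall the usual rank selection argument; compare \cite{Bjorner}. Let $Q$ be a homotopy Cohen--Macaulay poset of dimension $n$, and let $Q'$ be obtained by deleting all elements of one rank. The deleted vertices are pairwise nonadjacent and have $(n-2)$-connected links. Hence $(Q,Q')$ is $(n-1)$-connected, and $Q'$ is $(n-2)$-connected. The same reasoning applies to each interval of $Q$ which meets the deleted rank. Thus $Q'$ is homotopy Cohen--Macaulay of dimension $n-1$. Deleting the heights outside $R$ one at a time, we find that $\Bodies_R(\Sigma_g)$ is $(|R|-2)$-connected.

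Choose a nonzero $(2g-2)$-cycle $z$ of $\Bodies(\Sigma_g)$ and a maximal chain in its support. Let $\tau$ be the part of this chain with heights outside $R$. Keep only the terms of $z$ which contain $\tau$, and delete $\tau$ from each of them. The result is a nonzero reduced cycle of $\Bodies_R(\Sigma_g)$ in its top dimension $|R|-1$. This proves Theorem \ref{theorem:selection}.

By Lemma \ref{lemma:poset}, the complex $\Curves^{\leq k}(\Sigma_g)$ is homotopy equivalent to $\Bodies_R(\Sigma_g)$ with $R=\{1,\ldots,k\}$. Theorem \ref{theorem:filtration} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:triangle}]
For $i\leq 2$, a compression body has height $2g-1-i$ exactly when its inner boundary consists of $i$ tori. Take $R=\{2g-3,2g-2,2g-1\}$. The $2$-complex $\Bodies_R(\Sigma_g)$ is simply connected by Theorem \ref{theorem:selection}. By (C3), one of its triangles amounts to a compression body with two inner tori, an ordering of these tori, and an essential curve on each. By (C2), the group $\Mod(\Sigma_g)$ acts transitively on such data. It preserves heights, so the triangle $C_2<C_1<C_0$ is a strict fundamental domain. A group acting on a simply connected complex with a simplex as strict fundamental domain is the amalgam of the stabilizers of the vertices of that simplex along their pairwise intersections \cite{Soule}.
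\end{proof}

\appendix
\section{Punctures and filling systems}

We use the following property of forgetful maps, which goes back to Harer \cite{Harer}; see Kent--Leininger--Schleimer \cite[\S 7]{KLS}. Let $S$ be a possibly punctured surface with $\chi(S)<0$, and let $S'$ be $S$ with one more puncture. Call a curve on $S'$ \emph{exceptional} if it bounds a disc containing the new puncture and exactly one old puncture. Filling the new puncture maps the full subcomplex of $\Curves(S')$ spanned by the nonexceptional curves simplicially onto $\Curves(S)$. The fiber over an interior point of a simplex $\sigma$ is the Bass--Serre tree of the splitting of $\pi_1(S)$ along $\sigma$. Since the fibers are contractible, we have:
\begin{enumerate}
\item[($*$)] The preimage of any subcomplex $X\subset\Curves(S)$ maps to $X$ by a homotopy equivalence.
\end{enumerate}

\begin{lemma}
\label{lemma:essential}
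Let $F$ be a closed surface of positive genus, and let $S$ be $F$ with finitely many punctures. The full subcomplex of $\Curves(S)$ spanned by the curves which are essential in $F$ maps to $\Curves(F)$ by a homotopy equivalence.
\end{lemma}

\begin{proof}
Add the punctures one at a time and apply ($*$). If $F$ is a torus, begin by noting that the first puncture does not change its curve complex.
\end{proof}

For handlebodies, the next lemma is known from the work of Giansiracusa \cite{Giansiracusa} and of Hainaut and Petersen; see \cite{PetersenWade}.

\begin{lemma}
\label{lemma:filling}
For each $C\in\Bodies(\Sigma_g)$, the poset $\Fill(C)$ is contractible.
\end{lemma}

\begin{proof}
We prove a more general statement. Let $B$ be a ball or a compression body, possibly a product, and let $S$ be its outer boundary with finitely many punctures, where $\chi(S)<0$. Let $\Discs(B,S)$ be the full subcomplex of $\Curves(S)$ spanned by the curves which bound discs in $B$. Let $\Fill(B,S)$ be the poset of possibly empty systems of such curves whose discs cut $B$ into balls and products. We will show that $\Fill(B,S)$ is contractible.

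If $B$ is a ball or a product, the empty system is a least element of $\Fill(B,S)$. Assume from now on that $B$ is neither.

We first check that $\Discs(B,S)$ is contractible. If $S$ is closed, this is (C4). If $B$ is a solid torus and $S$ has one puncture, the complex is a point. Suppose that it is contractible for $S$, and add a puncture to obtain $S'$. By ($*$), the nonexceptional vertices of $\Discs(B,S')$ span a contractible subcomplex. No two exceptional vertices are adjacent, and the link of each is isomorphic to $\Discs(B,S)$. Adding them attaches cones along contractible subcomplexes, so $\Discs(B,S')$ is contractible.

Now use induction on the number of curves in a pants decomposition of $S$. Consider the inclusion of $\Fill(B,S)$ into the poset of simplices of $\Discs(B,S)$. A simplex $\sigma$ cuts $(B,S)$ into smaller pairs $(B_i,S_i)$ of the same kind. Each $B_i$ is $\pi_1$-injective in $B$, so a curve on $S_i$ bounds a disc in $B$ exactly when it bounds one in $B_i$. Therefore
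$$\{\tau\in\Fill(B,S):\tau\supset\sigma\}\cong\prod_i\Fill(B_i,S_i),$$
which is contractible by induction. Quillen's fiber lemma gives $\Fill(B,S)\simeq\Discs(B,S)$, and the lemma follows.
\end{proof}

\end{document}
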